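\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\res}{res}

\title[The Eilenberg--Steenrod axioms for symplectic homology]
{A short proof of the Eilenberg--Steenrod axioms for symplectic homology}
\author{Claude}
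\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cieliebak and Oancea defined symplectic homology for pairs of filled Liouville
cobordisms and proved that it is a functor satisfying the homotopy, exactness
and excision axioms. We give a short proof of this theorem, which treats the
full group and its five action-truncated versions at once. Exactness and
excision both follow from the vanishing of $SH_*(V,V)$ and from a zero energy
argument due to Varolgunes. The proof uses no neck stretching, no Morse--Bott
analysis and no ordering of groups of orbits.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We start with an exercise in topology. Suppose we are told two things about
relative cohomology: that $H^*(V,V)=0$, and that the cone of the restriction
from $(W,L)$ to $(V,L)$ does not notice what happens inside $V$. How do we
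recover the exact sequence of a pair, and excision? We take $L=V$. By the first
fact the cone then computes $H^*(W,V)$, up to a shift. By the second we may
replace $L$ with the empty set, which gives the exact sequence, or cut a piece
out of $V$, which gives excision. This paper shows that the same solution works
for symplectic homology.

Let us recall the definitions of Cieliebak and Oancea~\cite{CO}. A
\emph{Liouville cobordism} is a compact exact symplectic manifold
$(W,\lambda)$ whose Liouville vector field is transverse to the boundary. It
points outwards along $\p^+W$ and inwards along $\p^-W$. If
$\p^-W=\varnothing$ we speak of a \emph{Liouville domain}, and a
\emph{filling} of $W$ is a Liouville domain $F$ with boundary $\p^-W$. Writing
$\circ$ for the gluing of cobordisms, a \emph{pair} $(W,V)$ is a decomposition
$W=W^{bottom}\circ V\circ W^{top}$ into possibly empty pieces. A
\emph{triple} $(W,V,U)$ consists of pairs $(W,V)$ and $(V,U)$.

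The symplectic homology of a filled pair is computed in the completion $M$ of
$F\circ W$, using Hamiltonians which vanish on $W\setminus V$, tend to
$-\infty$ inside $V$, and tend to $+\infty$ outside $W$. Writing them as $P-N$
with $P,N\ge0$, we have
\[
SH_*(W,V)=\varinjlim_{b\to\infty}\ \varprojlim_{a\to-\infty}\
\varinjlim_{P}\ \varprojlim_{N}\ FH_*^{(a,b]}(P-N).
\]
Letting $a$ or $b$ tend to zero instead yields six flavors $SH_*^\heartsuit$,
$\heartsuit\in\{\varnothing,>0,\ge0,=0,\le0,<0\}$, which are related by the
tautological exact triangles of the action filtration. Details are
in~\S\ref{sec:def}.

A morphism $f:(W,V)\to(W',V')$ of the \emph{Liouville category with fillings}
is a codimension~$0$ embedding $f:F\circ W\to F'\circ W'$ such that
$f^*\lambda'-\lambda$ is exact, $f(W)\subset W'$ and $f(V)\subset V'$. We prove
the following result, which combines Theorems~1.2 and~1.4 of~\cite{CO}.

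\begin{theorem}[Cieliebak--Oancea]\label{thm:main}
Fix a coefficient field $\K$ and a flavor $\heartsuit$. There are transfer maps
$f_!:SH_*^\heartsuit(W',V')\to SH_*^\heartsuit(W,V)$ which make
$SH_*^\heartsuit$ a contravariant functor from the Liouville category with
fillings to graded $\K$-vector spaces, with the following properties.
\begin{enumerate}
\item[(i)] {\sc (homotopy)} Morphisms which are homotopic through morphisms
induce the same map.
\item[(ii)] {\sc (exact triangle of a pair)} The inclusions
$V\xrightarrow{i}W\xrightarrow{j}(W,V)$ fit into an exact triangle, natural
with respect to morphisms,
\[
\xymatrix@C=10pt@R=16pt{
SH_*^\heartsuit(W,V)\ar[rr]^-{j_!}&&SH_*^\heartsuit(W)\ar[dl]^-{i_!}\\
&SH_*^\heartsuit(V)\ar[ul]^-{\p}_-{[-1]}}
\]
\item[(iii)] {\sc (excision)} For each triple $(W,V,U)$, the inclusion induces
an isomorphism
\[
SH_*^\heartsuit(W,V)\xrightarrow{\ \cong\ }
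SH_*^\heartsuit(W\setminus\Int U,V\setminus\Int U).
\]
\end{enumerate}
The transfer maps commute with the tautological triangles, and so does $\p$ up
to sign.
\end{theorem}

\noindent{\bf Remark} (conventions).
In (iii) the interior is taken in $W$. As in~\cite{CO}, a hypersurface stands
for a thin collar. If $V\setminus\Int U$ has such a component, this amounts to
shrinking $U$. If $W\setminus\Int U$ has parts on both sides of $U$, its
homology can be read either as that of a two-level cobordism in
$M$~\cite[\S2.6]{CO} or as a direct sum. We prove (iii) in both readings.

\smallskip
\noindent{\bf Remark} (grading).
The grading is by the Conley--Zehnder index, with the usual choices needed to
make it integer valued. None of our arguments involves it, and we omit it from
the notation.

\smallskip
We now describe the method. The original proof, which is the only one we know
of, works with staircase Hamiltonians having eleven groups of orbits. It
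determines which groups can be joined by Floer trajectories, using action
estimates and four confinement lemmas. One of these rests on SFT compactness
and another on Morse--Bott compactness. This information is carried through
doubly directed systems, and $SH^\heartsuit(W,V)$ is then identified with the
shifted cone of the transfer map, one flavor at a time~\cite[\S\S6--7]{CO}.

We do not determine which trajectories cross $\p V$. We fix a finite action
window $I$ and consider the square of restriction maps
\begin{equation}\label{eq:square}
\vcenter{\xymatrix@R=16pt{
SH^I(W,V)\ar[r]\ar[d]&SH^I(V,V)\ar[d]\\
SH^I(W)\ar[r]&SH^I(V).}}
\end{equation}
The horizontal arrows raise the Hamiltonian outside $V$, and the vertical ones
raise it inside $V$. This alone implies that the two rows have the same cone.
Indeed, the five lemma reduces the question to windows containing a single
action value, where only constant trajectories contribute. The upper right
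corner vanishes, so we obtain the exact triangle. Changing the bottom row gives
excision. The flavors enter only in the last step, as limits over $I$.

The zero energy argument is due to Varolgunes~\cite[Proposition~4.1.1]{Var},
who used it to prove a Mayer--Vietoris property in closed symplectic manifolds.
Our Lemma~\ref{lem:disjoint} is a version of his proposition. In the same
setting, Dickstein, Ganor, Polterovich and Zapolsky~\cite{DGPZ} define the
cohomology of a compact pair as a shifted cone, and Dickstein, Ganor and
Zapolsky~\cite{DGZ} prove excision and isotopy invariance for it. There the
exact triangle holds by definition, whereas in Theorem~\ref{thm:main} the
comparison with a cone is the main difficulty. Our contribution is to settle
that comparison by the square~\eqref{eq:square} and by
Proposition~\ref{prop:vanishing}.

Several other devices are borrowed. The step Hamiltonians
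of~\S\ref{sec:transfer} are Viterbo's~\cite{Vit}, used as
in~\cite[\S5.1]{CO}. The no escape lemma is due to Abouzaid and
Seidel~\cite{AS}, and the isotopy argument goes back to Floer and
Hofer~\cite{FH}. Floer homology of nonsmooth Hamiltonians via monotone limits
appears in Groman's work~\cite{Gro}. The functoriality of cones is
in~\cite[\S4]{CO}, and killing a map by shifting the action by the length of
the window is used in~\cite[\S6]{CO}. We prove all of these in the form we
need, and take for granted only the standard Floer theory recalled
in~\S\ref{sec:floer}.

\section{Symplectic homology for compact pairs}

\subsection{Hamiltonians}\label{sec:ham}
Let $D$ be a Liouville domain and $M=D\cup([1,\infty)\times\p D)$ its
completion, with radial coordinate $r$. Put $D_R=D\cup([1,R]\times\p D)$. For a
closed manifold $Y$ with a contact form, $\Spec(Y)$ denotes the set of periods
of closed Reeb orbits. It is closed, nowhere dense and bounded away from zero.

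A \emph{Hamiltonian} is a continuous function $H:S^1\times M\to\R$ which
outside a compact set equals $\tau r+c$, with $0<\tau\notin\Spec(\p D)$. For
smooth $H$ we define $X_H$ by $d\lambda(X_H,\cdot)=-dH$. An \emph{orbit} is a
$1$-periodic orbit of $X_H$, and its action is
$A_H(x)=\int x^*\lambda-\int H(t,x)\,dt$.

If $H=h(r)$ on a collar of a hypersurface $Y$ where $\lambda=r\alpha$, then
orbits occur at the levels with $|h'(r)|\in\Spec(Y)\cup\{0\}$, and their action
is
\begin{equation}\label{eq:action}
rh'(r)-h(r).
\end{equation}
Hence rounding a corner of a piecewise linear $h$ at $r_0$ creates orbits with
action arbitrarily close to $r_0T-h(r_0)$, where $T$ lies between the two
slopes and $|T|\in\Spec(Y)\cup\{0\}$.

\subsection{Filtered Floer homology}\label{sec:floer}
The letter $G$ always denotes a smooth nondegenerate Hamiltonian, together with
a regular compatible almost complex structure $J$ which is cylindrical at
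infinity. Cylindrical means dilation invariant with $\lambda\circ J=dr$. A
\emph{monotone homotopy} from $G$ to $G'$ is a family $(G_s,J_s)$ with
$\p_sG_s\le0$, linear and cylindrical outside a compact set, which equals $G$
for $s\gg0$ and $G'$ for $s\ll0$. If $u$ solves the Floer equation
$\p_su+J_s(\p_tu-X_{G_s})=0$, then
\begin{equation}\label{eq:energy}
\theta:=u^*\lambda-G_s(t,u)\,dt\quad\text{satisfies}\quad
d\theta=\bigl(|\p_su|^2-(\p_sG_s)(t,u)\bigr)\,ds\wedge dt\ge0.
\end{equation}
The integral of $d\theta$ is the drop in action from input to output. A linear
map is \emph{filtered} if it does not increase the action.

We use the usual transversality, compactness and gluing theory for this
equation and for families of such equations; see~\cite{Sal,FHS,Abo},
and~\cite[\S3.2]{Var} for monotone families. It provides the following.
\begin{enumerate}
\item[(F1)] The orbits of $G$ (more precisely, their orientation lines) span a
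finite dimensional complex $FC(G)$ over $\K$. Its differential strictly
decreases the action.
\item[(F2)] If $G<G'$, a generic monotone homotopy defines a filtered chain map
$FC(G)\to FC(G')$. A \emph{continuation map} is a composition of such maps,
remembered together with the homotopies defining it.
\item[(F3)] Given continuation maps $\phi,\phi':FC(G)\to FC(G')$, a path of
monotone homotopies defines a filtered map $k=k(\phi,\phi')$ with
$\p k+k\p=\phi-\phi'$. The space of monotone homotopies is contractible.
Two-parameter families therefore show that, modulo maps $\p m-m\p$ with $m$
filtered of degree $2$, the map $k$ is independent of the path and
\[
k(\phi,\phi')+k(\phi',\phi'')\equiv k(\phi,\phi''),\quad
k(\psi\phi,\psi\phi')\equiv\psi k(\phi,\phi'),\quad
k(\phi\psi,\phi'\psi)\equiv k(\phi,\phi')\psi
\]
for continuation maps $\phi'',\psi$ with the appropriate ends.
\end{enumerate}
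We also use that direct limits are exact, and that inverse limits are exact on
directed systems of finite dimensional vector spaces~\cite[Chapter~VIII]{ES}.

A \emph{window} is a bounded interval $I=(a,b]$. Put
$FC^I=FC^{\le b}/FC^{\le a}$ and, for any Hamiltonian $H$,
\[
FH^I(H)=\varprojlim_{G>H}H_*\bigl(FC^I(G)\bigr).
\]
If $H$ is nondegenerate this is the usual group, because the functions $H+\eps$
are cofinal. For $H\le H'$, restricting the index set gives a functorial map
$FH^I(H)\to FH^I(H')$. These maps commute with the \emph{window maps}, which
increase $a$ and $b$, and with the tautological exact triangles
\begin{equation}\label{eq:taut}
FH^{(a,b]}\to FH^{(a,c]}\to FH^{(b,c]}\to FH^{(a,b]}[-1].
\end{equation}
Two further properties are immediate from the definition.

\smallskip
\emph{Shift.} For a constant $c\ge0$ we have $FH^I(H+c)=FH^{I+c}(H)$, and
$FH^I(H)\to FH^I(H+c)$ is the window map. In particular it is zero if
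$c\ge b-a$.

\emph{Continuity.} If $H_k$ decreases uniformly to $H$, then
$FH^I(H)=\varprojlim_kFH^I(H_k)$.

\smallskip
\noindent
A uniformly convergent sequence becomes decreasing after passing to a
subsequence and adding constants which tend to zero, and the same constants can
be used for finitely many sequences. We do this tacitly when we invoke
continuity.

\subsection{Two lemmas on Floer trajectories}
The first lemma is needed only to change the ambient manifold
in~\S\ref{sec:transfer}.

\begin{lemma}[no escape, {\cite[Lemma~7.2]{AS}}]\label{lem:escape}
Let $E\subset M$ be a Liouville domain for some global primitive $\lambda$ of
the symplectic form, with collar coordinate $r$. Suppose that $\p_sG_s\le0$,
and that near $\p E$ we have $G_s=\tau_sr$ and $J_s$ is cylindrical. Then every
Floer trajectory with asymptotes in $\Int E$ is contained in $E$.
\end{lemma}

\begin{proof}
If $u$ leaves $E$, enlarge $E$ slightly so that $u$ still leaves it and is
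transverse to $\p E$. Then $\Sigma=u^{-1}(M\setminus\Int E)$ is a compact
surface with nonempty boundary. Near $\p\Sigma$ put $\rho=r\circ u$. Since
$G_s=\lambda(X_{G_s})$ and $\lambda\circ J_s=dr$ there, the Floer equation
gives $\theta=\p_s\rho\,dt-\p_t\rho\,ds$. So $\int_{\p\Sigma}\theta$ is the
integral of the outward normal derivative of $\rho$, which is negative. This
contradicts~\eqref{eq:energy}.
\end{proof}

When comparing finitely many nondegenerate Hamiltonians on $M$, we may fix one
$J$ which is regular for all of them, and we do so in the next lemma.

\begin{lemma}[zero energy]\label{lem:zero}
Let $G\le G'$, and suppose that at most one action value of $G$ or $G'$ lies in
$I$. Then $FH^I(G)$ and $FH^I(G')$ have the orbits of that action as bases. The
map $FH^I(G)\to FH^I(G')$ sends each orbit $x$ to a multiple of $x$, understood
to be zero if $x$ is not a generator for $G'$. It sends $x$ to $x$ if $G=G'$
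near $x$.
\end{lemma}

\begin{proof}
The differentials vanish by (F1). Consider the linear monotone homotopy from
$G$ to $G'$. By~\eqref{eq:energy}, a possibly broken trajectory between orbits
of equal action is independent of $s$. If $G=G'$ near $x$, the constant
trajectory at $x$ has a translation invariant, hence invertible, linearization,
and it counts as $+1$. The map in question is computed by an arbitrarily small
generic perturbation of the linear homotopy from $G$ to $G'+\eps$, which has
the same Floer equation. By compactness and the implicit function theorem, the
perturbation creates no trajectory between distinct generators and preserves
this count.
\end{proof}

\begin{corollary}\label{cor:invisible}
Let $H\le H'$ be smooth. If no orbit of $H$ or $H'$ with action in $[a,b]$
meets the support of $H'-H$, then $FH^I(H)\to FH^I(H')$ is an isomorphism.
\end{corollary}

\begin{proof}
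Add the same $C^1$-small function, constant at infinity, to make both
Hamiltonians nondegenerate. The hypothesis persists by the Arzel\`a--Ascoli
theorem, so by continuity it suffices to treat this case. Cut $I$ into windows
containing at most one action value. In each of them Lemma~\ref{lem:zero} gives
an isomorphism, and we conclude by~\eqref{eq:taut} and the five lemma.
\end{proof}

\subsection{Symplectic homology groups of a pair}\label{sec:def}
Let $L\subset K\subset M$ be compact sets. Let $\cP(K)$ be the set of
autonomous, locally Lipschitz Hamiltonians $P\ge0$ which vanish on $K$. Let
$\cN(L)$ be the set of Lipschitz functions $N\ge0$ on $M$ which vanish outside
$L$. Both sets are closed under taking maxima.

\begin{definition}\label{def:SH}
We set
\[
SH^I(K,L)=\varinjlim_{P\in\cP(K)}\ \varprojlim_{N\in\cN(L)}FH^I(P-N)
\]
and $SH^I(K)=SH^I(K,\varnothing)$. The six flavors are the following limits of
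$SH^{(a,b]}$:
\begin{align*}
SH&=\varinjlim_{b\to\infty}\varprojlim_{a\to-\infty},&
SH^{>0}&=\varinjlim_{b\to\infty}\varprojlim_{a\searrow0},&
SH^{\ge0}&=\varinjlim_{b\to\infty}\varinjlim_{a\nearrow0},\\
SH^{=0}&=\varprojlim_{b\searrow0}\varinjlim_{a\nearrow0},&
SH^{\le0}&=\varprojlim_{b\searrow0}\varprojlim_{a\to-\infty},&
SH^{<0}&=\varinjlim_{b\nearrow0}\varprojlim_{a\to-\infty}.
\end{align*}
For a filled pair $(W,V)$, the manifold $M$ is the completion of $F\circ W$.
\end{definition}

If $(K_0,L_0)\subset(K,L)$, then $\cP(K)\subset\cP(K_0)$ and
$\cN(L_0)\subset\cN(L)$. These inclusions of index sets define functorial
\emph{restriction maps} $\res:SH^I(K,L)\to SH^I(K_0,L_0)$.

The limits over $N$ and over $G>P-N$ combine into a single inverse limit of
finite dimensional spaces. Hence exact triangles pass to the limit in
Definition~\ref{def:SH}. In particular \eqref{eq:taut} holds for $SH^I(K,L)$.

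\begin{remark}[comparison with~\cite{CO}]
The piecewise linear Hamiltonians $H_{\mu,\nu,\tau}$ of~\cite[\S\S1,~6]{CO} are
of the form $P_{\mu,\tau}-N_\nu$, with $P_{\mu,\tau}$ cofinal in $\cP(W)$ and
$N_\nu$ cofinal in $\cN(V)$. So Definition~\ref{def:SH} is the definition given
there, with a particular rule for smoothing, perturbing and treating the
endpoints of $I$. The six groups do not depend on this rule. Nor do they change
if one allows only smooth $P$ and $N$, as in~\cite[\S2.5]{CO}. Indeed, the
Hamiltonians of any two such conventions approximate each other uniformly. By
the shift property, continuation maps the group of either convention with
endpoints $a,b$ to the group of the other with any endpoints $a'>a$, $b'>b$.
The composition of two such maps is a window map. Since $a$ and $b$ range over
open intervals in all six limits, we obtain mutually inverse isomorphisms.
\end{remark}

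\subsection{Vanishing and finite dimensionality}

\begin{proposition}[vanishing]\label{prop:vanishing}
Let $V\subset M$ be a compact codimension $0$ submanifold whose boundary is
transverse to the Liouville vector field. Then $SH^I(V,V)=0$ for every window
$I$.
\end{proposition}

\begin{proof}
Fix a collar $[1-\delta,1+\delta]\times\p V$ with $\lambda=r\alpha$ and
$\delta\le\frac12$. By cofinality we may assume that $P=\tau|r-1|$ on the half
of the collar outside $V$, and $P\ge\tau\delta$ on the rest of $M\setminus V$.
Likewise we may assume that $N=\nu|r-1|$ on the other half, and $N\ge\nu\delta$
on the rest of $V$. Put $H=P-N$, $\mu=\min(\tau,\nu)$ and $c=b-a$.

Choose a smooth function $\chi:\R\to\R$ with $\chi'\ge\frac13$, $\chi(x)\le x$,
and
\[
\chi(x)=x-c\ \text{ for }|x|\le2c,\qquad \chi(x)=x\ \text{ for }|x|\ge4c.
\]
We claim that $FH^I(\chi\circ H)\to FH^I(H)$ is an isomorphism once $\mu$ is
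large. For large $\mu$ the set $\{|H|\le5c\}$ lies inside the collar.
Approximate $H$ by smooth autonomous Hamiltonians $H_k$ which on this set are
functions of $r$ with slope of absolute value at least $\mu$. The difference
$H_k-\chi\circ H_k$ is supported in $\{|H_k|\le4c\}$. By~\eqref{eq:action}, the
orbits of either Hamiltonian in that region satisfy $|A|\ge\mu/6-4c$, which
exceeds $\max(|a|,|b|)$ for large $\mu$. The claim follows from
Corollary~\ref{cor:invisible} and continuity.

Now take $P'\in\cP(V)$ with $P'\ge2P$. Since $\chi(x)+c\le\max(2x,x/2)$, we
have $\chi\circ H+c\le P'-N/2$. This gives a commutative square
\[
\xymatrix@R=16pt{
FH^I(\chi\circ H)\ar[r]^-{\cong}\ar[d]_0&FH^I(P-N)\ar[d]\\
FH^I(\chi\circ H+c)\ar[r]&FH^I(P'-N/2),}
\]
whose left arrow is zero by the shift property. So the right arrow is zero for
all large $\tau$ and $\nu$. As $P'$ does not depend on $N$, the map
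$\varprojlim_NFH^I(P-N)\to\varprojlim_NFH^I(P'-N)$ is zero, and the direct
limit vanishes.
\end{proof}

\begin{proposition}[finite dimensionality]\label{prop:finite}
Let $W$ be a filled cobordism and put
$\cS(W)=\Spec(\p^+W)\cup\{0\}\cup-\Spec(\p^-W)$. For $a,b\notin\cS(W)$ the
space $SH^{(a,b]}(W)$ is finite dimensional. The window maps are isomorphisms
as long as $a$ and $b$ move in the complement of $\cS(W)$.
\end{proposition}

\begin{proof}
Let $p$ be the function equal to $r-1$ on $[1,\infty)\times\p^+W$, to $0$ on
$W$, to $1-r$ on $[\frac12,1]\times\p^-W\subset F$, and to $\frac12$ on the
rest of $F$. The Hamiltonians $\tau p$ are cofinal in $\cP(W)$. Let $(-C,C)$
contain the closures of the windows under consideration, and take
$\tau'>\tau>3C$.

Approximate $\tau p$ and $\tau'p$ by smooth functions $H\le H'$ which vanish on
$W$, by rounding the corners. Do this so that, on leaving $W$, the two
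functions agree until their slope has reached $\pm\tau$. Consider an orbit of
either one in the support of $H'-H$. In the positive end its action is at least
$\tau$, by convexity. In $F$ we have $h'\le0\le h$, and either $r|h'|\ge\tau/3$
or $h\ge\tau/3$, so its action is at most $-\tau/3$. By
Corollary~\ref{cor:invisible} and continuity,
$FH^I(\tau p)\to FH^I(\tau'p)$ is an isomorphism. Thus
$SH^I(W)=FH^I(\tau p)$.

The actions in $[-C,C]$ of $H$ and of its nondegenerate perturbations are
arbitrarily close to $\cS(W)$. This proves the assertion about window maps. In
particular, for $a,b\notin\cS(W)$ and small $\eps>0$ the map
$FH^I(\tau p)\to FH^I(\tau p+\eps)$ is an isomorphism. It factors through the
finite dimensional space $FH^I(G)$ for any $G$ with $\tau p<G<\tau p+\eps$.
\end{proof}

\section{Mapping cones}

\subsection{Cones of continuation maps}
The cone of a continuation map $\phi:FC(G)\to FC(G')$ is the filtered complex
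\[
C(\phi)=FC(G')\oplus FC(G)[-1],\qquad
\p_{C(\phi)}=\begin{pmatrix}\p&\phi\\0&-\p\end{pmatrix}.
\]
For continuation maps $\phi_i:FC(G_i)\to FC(G_i')$, write $\phi_0<\phi_1$ if
$G_0<G_1$ and $G_0'<G_1'$. In this case choose continuation maps
$\psi:FC(G_0)\to FC(G_1)$ and $\psi':FC(G_0')\to FC(G_1')$. They define a
filtered chain map
\[
\Psi=\begin{pmatrix}\psi'&k\\0&\psi\end{pmatrix}:C(\phi_0)\to C(\phi_1),
\qquad k=k(\psi'\phi_0,\phi_1\psi).
\]

\begin{lemma}\label{lem:cones}
Up to filtered chain homotopy, the maps $\Psi$ are independent of choices and
compatible with composition.
\end{lemma}

\begin{proof}
For a second choice $\bar\psi,\bar\psi',\bar k$ put $l=k(\psi,\bar\psi)$ and
$l'=k(\psi',\bar\psi')$. By (F3) we have
$k-\bar k=l'\phi_0-\phi_1l+\p m-m\p$ with $m$ filtered. Then
$\left(\begin{smallmatrix}l'&m\\0&-l\end{smallmatrix}\right)$ is a homotopy
between the two maps. For $\phi_0<\phi_1<\phi_2$, the upper right entry of
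$\Psi_2\Psi_1$ is
$\psi_2'k_1+k_2\psi_1\equiv k(\psi_2'\psi_1'\phi_0,\phi_2\psi_2\psi_1)$, again
by (F3).
\end{proof}

For Hamiltonians $H\le H'$ we may therefore define
\[
Q^I(H,H')=\varprojlim_\phi H_*\bigl(C(\phi)^I\bigr),
\]
where $\phi:FC(G)\to FC(G')$ runs over all continuation maps with $G>H$ and
$G'>H'$. Just like $FH^I$, this is a functor of $(H,H')$ which satisfies
continuity and has tautological triangles~\eqref{eq:taut}. The exact sequence
of a cone gives a natural exact triangle
\begin{equation}\label{eq:cone}
FH^I(H)\to FH^I(H')\xrightarrow{\ \alpha\ }Q^I(H,H')
\xrightarrow{\ \beta\ }FH^I(H)[-1].
\end{equation}

\begin{lemma}[disjoint supports, after {\cite[Proposition~4.1.1]{Var}}]
\label{lem:disjoint}
Let $A,B\subset M$ be disjoint open sets. Let $f_0\le f_1$ and $g_0\le g_1$ be
continuous functions on $M$, vanishing outside $A$ and outside $B$
respectively, such that all $f_i+g_j$ are Hamiltonians. Then
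\[
Q^I(f_0+g_0,f_0+g_1)\to Q^I(f_1+g_0,f_1+g_1)
\]
is an isomorphism.
\end{lemma}

\begin{proof}
Compose the four functions with the nondecreasing map
$x\mapsto\operatorname{sign}(x)\max(|x|-\eps,0)$, and then mollify them on a
compact set. This preserves the inequalities. By continuity we may thus assume
that they are smooth, with the $f_i$ supported in a closed set $A_0\subset A$
and the $g_j$ in a closed set $B_0\subset B$. By continuity again, it suffices
to treat nondegenerate Hamiltonians $G_{ij}=f_i+g_j+\kappa$, where $\kappa$ is
$C^1$-small and constant at infinity. Outside $A_0\cup B_0$ their vector fields
equal the small field $X_\kappa$, so no orbit meets both $A_0$ and $B_0$.

By the tautological triangles and the five lemma, we may assume that $I$
contains at most one of the action values of the four Hamiltonians. Write
$FH^I(G_{ij})=E_{ij}\oplus E'_{ij}$, where $E_{ij}$ is spanned by the orbits
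which meet $A_0$ and $E'_{ij}$ by the others. By Lemma~\ref{lem:zero} all four
maps between these spaces preserve the splitting. The same lemma shows that
$E_{i0}\to E_{i1}$ is an isomorphism, since these orbits avoid $B_0$, and that
$E'_{0j}\to E'_{1j}$ is an isomorphism, since these orbits avoid $A_0$.

Hence the kernel and cokernel of $FH^I(G_{i0})\to FH^I(G_{i1})$ are those of
$E'_{i0}\to E'_{i1}$, and passing from $i=0$ to $i=1$ induces isomorphisms on
both. By~\eqref{eq:cone}, the group $Q^I(G_{i0},G_{i1})$ is naturally an
extension of this kernel by this cokernel. The five lemma finishes the proof.
\end{proof}

\subsection{Cones of restriction maps}
For compact sets $K\supset K'\supset L$ define
\[
Q^I(K,K',L)=\varinjlim_{P\le P'}\ \varprojlim_{N}Q^I(P-N,P'-N),
\]
where $P\in\cP(K)$, $P'\in\cP(K')$ and $N\in\cN(L)$. Inclusions of triples
induce restriction maps as before. In the limit, \eqref{eq:cone} becomes a
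natural exact triangle
\begin{equation}\label{eq:conetriple}
SH^I(K,L)\xrightarrow{\res}SH^I(K',L)\xrightarrow{\ \alpha\ }Q^I(K,K',L)
\xrightarrow{\ \beta\ }SH^I(K,L)[-1].
\end{equation}
The next statement is the second fact of our opening exercise.

\begin{proposition}\label{prop:inside}
Let $(K_0,K_0',L_0)\subset(K,K',L)$ be compact triples. Suppose that there is
an open set $B$, which is bounded or has bounded complement, such that
\[
K\setminus K'=K_0\setminus K_0'\subset B,\qquad B\cap K'=\varnothing,\qquad
\p B\subset K_0'.
\]
Then $\res:Q^I(K,K',L)\to Q^I(K_0,K_0',L_0)$ is an isomorphism.
\end{proposition}

\begin{proof}
Put $A=M\setminus\overline B$. All the functions $P,P'$ vanish on $\p B$, so
they split as $P=P_A+P_B$ into parts vanishing outside $A$ and outside $B$.
Since $K\cap A=K'\cap A$, any index $(P,P')$ can be increased to
$(P'_A+P_B,P')$. Therefore
\[
Q^I(K,K',L)=\varinjlim_{g_0\le g_1}\ \varinjlim_{f}\ \varprojlim_N\
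Q^I(f-N+g_0,\,f-N+g_1),
\]
where $g_0=P_B$, $g_1=P'_B$ and $f=P_A=P'_A$. Each $f-N$ vanishes outside $A$.
By Lemma~\ref{lem:disjoint}, all the maps in the systems indexed by $f$ and $N$
are isomorphisms. The same description holds for the smaller triple, with the
same pairs $g_0\le g_1$, because the two triples agree in $B$. Restriction only
enlarges the range of $f$ and shrinks that of $N$, so it is an isomorphism.
\end{proof}

\section{Transfer maps and homotopy invariance}\label{sec:transfer}

\subsection{Changing the ambient manifold}
Let $M$ and $M'$ be the completions of Liouville domains $D$ and $D'$. A
\emph{Liouville embedding} is a codimension $0$ embedding $e:M\to M'$ such that
$e^*(\lambda'-dg)=\lambda$ for some compactly supported function $g$. Such
embeddings preserve actions and are closed under composition.

Fix $e$ and a window $I=(a,b]$, and identify $M$ with its image. We say that
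Hamiltonians $H$ on $M$ and $\wt H$ on $M'$ \emph{match at radius} $R>1$ if
\begin{itemize}
\item they agree near $D_R$, and near $\p D_R$ they equal $\tau r$ with
$0<\tau\notin\Spec(\p D)$;
\item outside $D_R$ both are smooth, and all their orbits there have action
less than $a$.
\end{itemize}

\begin{lemma}\label{lem:match}
Let $K\subset\Int D_{R_0}$ be compact and let $R_1>R_0$. If $P\in\cP(K)$ equals
$\tau r$ for $r\ge R_0$, then some $\wt P\in\cP(eK)$, equal to a multiple of
$r'$ at infinity, matches $P$ at every radius in $(R_0,R_1]$. Such pairs
$(P,\wt P)$ are cofinal in $\cP(K)\times\cP(eK)$.
\end{lemma}

\begin{proof}
Choose $C\ge1$ so that $\Int D'_C$ contains $D$ and the support of $g$.
Applying the Liouville flow of $\lambda'-dg$ gives $D_S\subset\Int D'_{CS}$ for
all $S\ge1$. Take $0<\sigma<\tau/C$ outside $\Spec(\p D')$. For $S>R_1$ put
$S'=\tau S/\sigma>CS$ and
\[
\wt P=\begin{cases}
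P&\text{on }D_S,\\
\tau S&\text{on }D'_{S'}\setminus D_S,\\
\sigma r'&\text{outside }D'_{S'},
\end{cases}
\]
with the two new corners rounded. By~\S\ref{sec:ham}, the orbits outside
$D_{R_0}$ have action close to $S(T-\tau)$ or $S'(T'-\sigma)$. Here
$T\in[0,\tau]$ and $T'\in[0,\sigma]$ are zero or periods on $\p D$ and $\p D'$
respectively. Since $\tau$ and $\sigma$ have positive distance from the
corresponding spectra, these actions are less than $a$ for large $S$.

To dominate a given pair $(P_0,\wt P_0)$, first choose $\sigma$ with
$\wt P_0+1\le\sigma\max(1,r')$, where the maximum is read as $1$ on $D'$. Then
choose $P\ge P_0$ with $\tau>C\sigma$ and with $P\ge\wt P_0$ on $D_{R_0}$.
Outside $D_{R_0}$ we have $\wt P\ge\sigma\max(1,r')$ before rounding, so
$\wt P\ge\wt P_0$ afterwards.
\end{proof}

\begin{proposition}[locality]\label{prop:locality}
A Liouville embedding induces isomorphisms
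\[
e_\#:SH^I(K,L)\to SH^I(eK,eL),\qquad e_\#:Q^I(K,K',L)\to Q^I(eK,eK',eL)
\]
from the groups computed in $M$ to those computed in $M'$. They commute with
restriction maps, with window maps, and with the triangles~\eqref{eq:taut}
and~\eqref{eq:conetriple}. Moreover $\mathrm{id}_\#=\mathrm{id}$ and
$(e'e)_\#=e'_\#e_\#$.
\end{proposition}

\begin{proof}
Fix $R>1$ with $K\subset\Int D_R$. For nondegenerate matching pairs
$(G,\wt G)$, use almost complex structures which agree near $D_R$ and are
cylindrical near $\p D_R$. Use monotone homotopies, and paths of such, which
agree near $D_R$ and have the form $\tau_sr$ near $\p D_R$. No orbit meets
$\p D_R$, so transversality can be achieved under these conditions. All orbits
of action greater than $a$ lie in $\Int D_R$, and by Lemma~\ref{lem:escape} all
trajectories between them lie in $D_R$. Hence $FC^I(G)=FC^I(\wt G)$, and this
identifies the continuation maps, the homotopies $k$ and the maps $\Psi$ on the
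two sides.

Any matching pair can be approximated from above by nondegenerate ones. To do
so, add a small positive function which equals $\eps r$ near $\p D_R$ and is
constant outside a collar, then smooth and perturb away from $\p D_R$. Passing
to the limit identifies the groups $FH^I$ and $Q^I$ of matching Hamiltonians,
compatibly with all maps between them. We apply this to $(P-N,\wt P-N)$ for
matching $(P,\wt P)$. These pairs are cofinal by Lemma~\ref{lem:match}, so the
limit is an isomorphism $e_\#$. It has the stated compatibilities; for those
involving several windows, note that a matching pair remains so when $a$
increases. It is independent of $R$, because the pairs which match at two given
radii are cofinal.

For $e=\mathrm{id}$ take $\wt P=P$. For a composition $M\to M'\to M''$, let
$(P,\wt P)$ be given by Lemma~\ref{lem:match} and match at radius $R$. Apply
the lemma again to find $\widehat P$ on $M''$ which matches $\wt P$ at a radius
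$R'$ so large that $D_R\subset\Int D'_{R'}$. Then $P$ and $\widehat P$ match at
radius $R$. All three identifications are the identity on generators, so
$(e'e)_\#=e'_\#e_\#$.
\end{proof}

\subsection{The transfer map}
If $e$ maps $(K,L)$ into a compact pair $(K',L')$ in $M'$, we define
\[
e_!=e_\#^{-1}\circ\res:SH^I(K',L')\to SH^I(K,L).
\]
This is functorial by Proposition~\ref{prop:locality}.

\begin{proposition}[homotopy invariance]\label{prop:homotopy}
If $e_z$, $z\in[0,1]$, is a smooth family of Liouville embeddings which map
$(K,L)$ into $(K',L')$, then $(e_0)_!=(e_1)_!$.
\end{proposition}

\begin{proof}
Fix $R>1$ with $K\subset\Int D_R$. Since $e_z^*\lambda'-\lambda$ is exact, the
vector field generating the family is Hamiltonian. Cutting it off gives a
compactly supported Hamiltonian isotopy $\varphi_z$ of $M'$ with
$e_z=\varphi_ze_0$ near $D_R$. Pushing forward by $\varphi_z$ turns matching
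data for $e_0$ into matching data for $e_z$. So $(e_z)_\#$ is $(e_0)_\#$
followed by the relabelling of all Floer data by $\varphi_z$. We may therefore
assume that $M=M'$ and $e_z=\varphi_z$.

Given $P'\in\cP(K')$ and $N\in\cN(L)$, put
\[
P=\max_zP'\circ\varphi_z\in\cP(K),\qquad
N'=\max_zN\circ\varphi_z^{-1}\in\cN(L').
\]
Then $(P'-N')\circ\varphi_z\le P-N$ for all $z$. Hence for each $G>P-N$ there
is $G'>P'-N'$ such that $G'<G^z:=G\circ\varphi_z^{-1}$ for all $z$. Give $G^z$
the pushed forward almost complex structure. For a class represented at the
index $P'$, the $G$-component of its image under $(\varphi_z)_!$ is obtained
from its $G'$-component by the continuation map
\[
FC^I(G')\to FC^I(G^z)=FC^I(G).
\]
Both ends are regular for every $z$. So a generic family of monotone homotopies
from $G'$ to $G^z$ gives a chain homotopy between the maps for $z=0$ and $z=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, functoriality and \textup{(i)}]
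Let $f$ be a morphism, and put $D=F\circ W$ and $D'=F'\circ W'$. By exactness
there is a compactly supported $g$ on $M'$ with $f^*(\lambda'-dg)=\lambda$. The
Liouville flow of $\lambda'-dg$ is complete and points outwards along
$f(\p D)$. It therefore extends $f$ to a Liouville embedding $e:M\to M'$, and
every Liouville embedding which extends $f$ arises in this way.

Define $f_!=e_!$. The possible functions $g$ form a convex set, so $f_!$ is
independent of $e$ by Proposition~\ref{prop:homotopy}. A composition of
extensions extends the composition, which proves functoriality. For a smooth
family of morphisms we can choose $g$ smoothly in the parameter, and
Proposition~\ref{prop:homotopy} gives (i). These statements hold in every
window, compatibly with window maps, and hence in every flavor.
\end{proof}

\section{Excision}

If $V$ is as in Proposition~\ref{prop:vanishing} and $K\supset V$ is compact,
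then the triangle~\eqref{eq:conetriple} for $(K,V,V)$ shows that
\begin{equation}\label{eq:beta}
\beta:Q^I(K,V,V)\xrightarrow{\ \cong\ }SH^I(K,V)[-1].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)}]
We may assume $U\ne\varnothing$. Put $W_0=W\setminus\Int U$ and
$V_0=V\setminus\Int U$. By Proposition~\ref{prop:locality} we may compute all
groups in the completion $M$ of $F\circ W$, where the transfer map is
restriction.

The set $M\setminus V$ is the disjoint union of a bounded open set $B^-$ below
$V$ and an open set $B^+$ above $V$ with bounded complement, and
$\p B^\pm=\p^\pm V$. Let $B$ be the union of those $B^\pm$ which meet $W$. Then
$W\setminus V=W_0\setminus V_0\subset B$. Moreover $\p B$ lies in
$V\cap\overline{W\setminus V}$, and hence in $V_0$. By
Proposition~\ref{prop:inside},
\[
\res:Q^I(W,V,V)\to Q^I(W_0,V_0,V_0)
\]
is an isomorphism. By~\eqref{eq:beta} for $V$ and for $V_0$, so is
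$\res:SH^I(W,V)\to SH^I(W_0,V_0)$. This holds in every window, and hence in
every flavor. The reading as a direct sum is Corollary~\ref{cor:sum} below.
\end{proof}

\section{The exact triangle of a pair}

Let $K\supset V\supset L$ be any compact sets. Proposition~\ref{prop:inside}
with $B=M\setminus V$ shows that restriction is an isomorphism
$\rho:Q^I(K,V,V)\to Q^I(K,V,L)$. We define the connecting map as
\[
\p:SH^I(V,L)\xrightarrow{\ \alpha\ }Q^I(K,V,L)\xrightarrow{\rho^{-1}}
Q^I(K,V,V)\xrightarrow{\ \beta\ }SH^I(K,V)[-1].
\]
Each of the three maps commutes with restriction maps, with window maps and
with the isomorphisms $e_\#$. Therefore so does $\p$.

\begin{theorem}[exact triangle in a window]\label{thm:window}
If $V$ is as in Proposition~\ref{prop:vanishing}, then for every window $I$ the
triangle
\[
SH^I(K,V)\xrightarrow{\res}SH^I(K,L)\xrightarrow{\res}SH^I(V,L)
\xrightarrow{\ \p\ }SH^I(K,V)[-1]
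\]
is exact.
\end{theorem}

\begin{proof}
In the triangle~\eqref{eq:conetriple} for $(K,V,L)$, replace $Q^I(K,V,L)$ by
$SH^I(K,V)[-1]$, using $\rho$ and~\eqref{eq:beta}. The map $\alpha$ becomes
$\p$ by definition. The map $\beta$ becomes restriction, because
$\beta\rho=\res\circ\beta$ by naturality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
Apply Theorem~\ref{thm:window} to $(W,V,\varnothing)$. Put
$D_V=F\circ W^{bottom}\circ V$. Proposition~\ref{prop:locality} identifies
$SH^I(V)$ with the group computed in the completion of $D_V$, and the two
restriction maps become $j_!$ and $i_!$.

Let $f:(W,V)\to(W',V')$ be a morphism. By Stokes' theorem every component of
$M'\setminus D_{V'}$ is unbounded. These components miss $f(\p D_V)\subset V'$,
so they miss the compact set $f(D_V)$. Thus $f$ restricts to a morphism
$V\to V'$. An extension $e$ of $f$ induces a morphism of triangles, since $\p$
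commutes with $\res$ and $e_\#$. On the term $SH^I(V')$ this morphism is
$(f|_V)_!$, because we have seen that the transfer map does not depend on the
extension of $f|_{D_V}$. This proves naturality.

It remains to take limits over $I$. We may assume that $a$ and $b$ lie outside
the closed nowhere dense set $\cS(W)\cup\cS(V)$, in which $0$ is isolated. By
Proposition~\ref{prop:finite}, the groups $SH^I(W)$ and $SH^I(V)$ are then
finite dimensional and locally constant in $a$ and $b$. By exactness and the
five lemma, the same is true of $SH^I(W,V)$. So the limits at zero stabilize,
and the inverse limit $a\to-\infty$ involves only finite dimensional spaces.
Since direct limits are exact, all six limits preserve exactness.

The same argument turns~\eqref{eq:taut} into the tautological triangles between
the flavors. The maps $\res$, $e_\#$ and $\alpha$ commute with~\eqref{eq:taut}.
So does $\beta$, except that the shift makes it anticommute with the connecting
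map. This proves the last assertion of the theorem.
\end{proof}

\begin{corollary}[excision as a direct sum]\label{cor:sum}
For a triple $(W,V,U)$ with $V=V^{bottom}\circ U\circ V^{top}$, the transfer
maps give an isomorphism
\[
SH^\heartsuit(W,V)\cong
SH^\heartsuit(W^{bottom}\circ V^{bottom},V^{bottom})\oplus
SH^\heartsuit(V^{top}\circ W^{top},V^{top}).
\]
\end{corollary}

\begin{proof}
Put $W^-=W^{bottom}\circ V$ and $W^+=V\circ W^{top}$. The composition
\[
SH^I(W,W^-)\to SH^I(W,V)\to SH^I(W^+,V)
\]
is an isomorphism, by excision of $W^{bottom}$. Hence the triangle of
Theorem~\ref{thm:window} for $(W,W^-,V)$ splits, and restriction gives
$SH^I(W,V)\cong SH^I(W^-,V)\oplus SH^I(W^+,V)$. Now excise $U\circ V^{top}$
from the first summand and $V^{bottom}\circ U$ from the second, and take limits
over $I$.
\end{proof}

\end{document}
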